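\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath,enumitem}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\zfc}{\mathsf{ZFC}}
\newcommand{\on}{\mathsf{On}}
\newcommand{\dil}{\mathsf{Dil}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cut}[1]{\widehat{#1}}

\begin{document}

\title[On functors of ordinals]{On functors of ordinals and their\\ inverse Goodstein sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Girard defined dilators as the functors on the ordinals that preserve pullbacks and direct limits. These two conditions provide the finite notations on which the theory of dilators rests, including the known results on inverse Goodstein sequences.

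In this article, we drop both conditions and classify all functors on the ordinals. Below any given cardinal, every such functor is a system of finite words in lexicographic order. The letters consist of constants and of ordinals on which the base change acts through an elementary embedding of the universe. As a consequence, preservation of direct limits is redundant in the definition of dilators if and only if there is no measurable cardinal.

Moreover, we show that the inverse Goodstein sequence of any functor that preserves pullbacks terminates, whether or not measurable cardinals exist. We also prove a converse to the termination theorem of Abrusci, Girard and van de Wiele: among countable functors, termination characterizes the subfunctors of countable dilators.
\end{abstract}

\maketitle

\section{Introduction}

The operation behind Goodstein's theorem \cite{Goodstein} is the change of base in a hereditary representation. It makes sense for infinite bases as well. Given an embedding $f\colon\alpha\to\beta$ of ordinals, one writes an ordinal in hereditary base $1+\alpha$, replaces the base by $1+\beta$, and replaces each digit $1+\xi$ by $1+f(\xi)$. This defines an endofunctor on the category $\on$ of ordinals and embeddings, i.e., strictly increasing maps.

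The idea of treating notation systems as functors goes back to Feferman and Aczel (see the survey \cite{Rathjen}). Its most successful form is due to Girard \cite{Girard}, who calls a functor $D\colon\on\to\on$ a \emph{dilator} if it preserves pullbacks and direct limits. From these two conditions he derives his normal form theorem: each element of $D(\alpha)$ is given by a constructor and finitely many digits from $\alpha$. He also shows that such terms are compared in a lexicographic fashion.

Abrusci, Girard and van de Wiele \cite{Abrusci,AGV} used dilators to run Goodstein's process upwards. Their definition makes sense for any functor. We write $\iota_\beta^\gamma$ for the inclusion of $\beta$ into $\gamma$.

\begin{definition}
Let $D\colon\on\to\on$ be a functor and let $\alpha$ be an ordinal. The \emph{inverse Goodstein sequence} of $D$ from $\alpha$ is given, for $\gamma\geq\alpha$, by
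\[
A^{D,\alpha}_\gamma:=\sup_{\alpha\leq\beta<\gamma}\bigl(D(\iota_\beta^\gamma)(A^{D,\alpha}_\beta)+1\bigr).
\]
The sequence \emph{terminates} at the first $\gamma$ with $A^{D,\alpha}_\gamma=D(\gamma)$. If there is such a $\gamma$, we denote it by $\nu(D,\alpha)$.
\end{definition}

They proved that $\nu(D,\alpha)$ exists for every dilator $D$. Uftring \cite{Uftring} identified $\nu(D,0)$ with the $1$-fixed point of Freund and Rathjen \cite{FR}. This gives explicit notations for $\nu(D,0)$, and it shows that the termination theorem is equivalent to $\Pi^1_1$-comprehension.

Like the rest of the theory, these results start from Girard's two conditions. We ask what the conditions exclude. Are there functorial constructions on the ordinals that have nothing to do with finite notations? Here are three ways to obtain functors that are not dilators.

\begin{example}\label{ex:three}\mbox{}
\begin{enumerate}[label=(\roman*)]
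\item Any weakly increasing function on the ordinals becomes a functor if all embeddings are sent to inclusions.
\item The \emph{completion functor} is given by $C(\alpha):=\alpha+1$ and $C(f):=\bar f$, where
\[
\bar f(\xi):=\sup\{f(\eta)+1\mid\eta<\xi\}\qquad\text{for }\xi\leq\alpha.
\]
We think of $\xi\leq\alpha$ as a \emph{cut} of $\alpha$. We have $A^{C,0}_\gamma=\gamma<C(\gamma)$ for all $\gamma$, so this sequence never terminates.
\item An elementary embedding $j\colon V\to M$ of the universe into a transitive class gives a functor $\alpha\mapsto j(\alpha)$, $f\mapsto j(f)$. It preserves pullbacks, as $j$ preserves intersections. If $j$ has a critical point $\kappa$, the functor does not preserve direct limits, since $\kappa\in j(\kappa)$ but $\kappa\notin j(A)$ for all finite $A\subseteq\kappa$.
\end{enumerate}
\end{example}

Our main result says that these three phenomena, together with the formation of finite words, account for all functors. For an ordinal $\delta$ and an elementary embedding $j\colon V\to M$, possibly the identity, put
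\[
N_{\delta,j}(\alpha):=\bigl(\delta\times j(\alpha+1)\bigr)^{<\omega}.
\]
Pairs and words are ordered lexicographically. An embedding $f\colon\alpha\to\beta$ acts on words by replacing each letter $(c,u)$ with $(c,j(\bar f)(u))$. We call $c$ a \emph{constant} and $u$ a \emph{digit}. Let $\on_\Theta$ be the full subcategory of ordinals below $\Theta$.

\begin{theorem}[$\zfc$]\label{thm:main}
Let $\Theta$ be an uncountable regular cardinal and let $D\colon\on_\Theta\to\on$ be any functor. There are an ordinal $\delta$, an elementary embedding $j\colon V\to M$, and a natural family of order embeddings
\[
w\colon D(\alpha)\to N_{\delta,j}(\alpha)\qquad(\alpha<\Theta).
\]
If there is no measurable cardinal below $\Theta$, one can take $j$ to be the identity.
\end{theorem}

Conversely, any subfunctor of $N_{\delta,j}$ with well founded values yields a functor into $\on$ by taking order types. So the theorem describes all functors $\on_\Theta\to\on$ up to isomorphism. It assumes no definability or continuity, and the finiteness of the words is part of the conclusion. A functor on all of $\on$ is described through its restrictions. By Example~\ref{ex:three}(i), it may need a proper class of constants.

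The classification shows that termination depends on only one of Girard's conditions.

\begin{theorem}[$\zfc$]\label{thm:termination}
If $D\colon\on\to\on$ preserves pullbacks, then $\nu(D,\alpha)$ exists for every $\alpha$.
\end{theorem}

Whether this covers more functors than the original theorem is a question about large cardinals. Let $\dil$ be the category of dilators and natural transformations.

\begin{theorem}[$\zfc$]\label{thm:measurable}
The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item There is no measurable cardinal.
\item Every functor $\on\to\on$ that preserves pullbacks is a dilator.
\item Every functor $\dil\to\on$ that preserves pullbacks also preserves direct limits, i.e., it is a ptyx in Girard's sense.
\item If $D\colon\on\to\on$ preserves pullbacks, then $|\nu(D,\alpha)|\leq|\alpha|+|D(\omega)|+\aleph_0$ holds for all $\alpha$.
\end{enumerate}
\end{theorem}

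Quantifiers over class functors may be read in G\"odel--Bernays set theory, which is conservative over $\zfc$.

Finally, we obtain a converse to the termination theorem. Two elements $x\in D(\alpha)$ and $y\in D(\beta)$ are \emph{similar} if $D(f)(x)=D(g)(y)$ holds for some embeddings $f,g$ with a common codomain. We call $D$ \emph{countable} if there are only countably many similarity classes. For a dilator, this means that there are countably many constructors.

\begin{theorem}[$\zfc$]\label{thm:converse}
For a countable functor $D\colon\on_{\omega_1}\to\on$, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $D$ embeds naturally into the restriction of a countable dilator.
\item For every countable dilator $L$, the inverse Goodstein sequence of $D\circ L$ from $0$ terminates at a countable ordinal.
\end{enumerate}
\end{theorem}

Let us comment on earlier work. For dilators, Theorem~\ref{thm:main} amounts to Girard's representation by dendroids \cite{Girard}. Aguilera, Pakhomov and Weiermann \cite{APW} mention an unpublished extension of Girard's normal form theorem, due to Pakhomov, to finitary functors on linear orders. In both results, finiteness is a hypothesis. Theorem~\ref{thm:measurable} parallels a theorem of Trnkov\'a \cite{Trnkova} and Blass \cite{Blass}: every exact endofunctor of the category of sets is isomorphic to the identity if and only if there is no measurable cardinal. There, the ultrafilters come from exactness. We have to extract them from the order alone. Our model for this step is Arrow's impossibility theorem in the ultrafilter form of Kirman and Sondermann \cite{KS}, which is why we speak of dictators.

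The paper is organized as follows. In Section~\ref{sec:blocks}, we reduce arbitrary changes of an embedding to moves of disjoint blocks. In Section~\ref{sec:dictators}, we find the most significant digit of an element, in the form of a countably complete ultrafilter. In Section~\ref{sec:classification}, we read off such digits one at a time and prove Theorem~\ref{thm:main}. Section~\ref{sec:pullbacks} contains the proofs of Theorems~\ref{thm:termination} and~\ref{thm:measurable}, and Section~\ref{sec:converse} contains the proof of Theorem~\ref{thm:converse}.

\section{Moving blocks}\label{sec:blocks}

Until the end of Section~\ref{sec:classification}, we fix $\Theta$ and $D\colon\on_\Theta\to\on$ as in Theorem~\ref{thm:main}. We identify well orders of size below $\Theta$ with their order types, so that $D$ applies to them. All well orders to which we apply $D$ have this size. Products are ordered lexicographically, with the first coordinate being the most significant. We abbreviate $D(f)(x)$ by $fx$.

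\begin{lemma}\label{lem:amalgamation}
For countably many embeddings $f_n\colon\alpha\to\beta_n$, there are embeddings $h_n$ of $\beta_n$ into a common well order such that all $h_n\circ f_n$ coincide.
\end{lemma}

\begin{proof}
Put $\beta:=\sup_n\beta_n$ and use the order $(\alpha+1)\times(\beta+1)$. Set $h_n(f_n(\xi)):=(\xi,\beta)$. For $\eta$ outside the range of $f_n$, set $h_n(\eta):=(\xi,\eta)$, where $\xi$ is least with $\eta<f_n(\xi)$, or $\xi=\alpha$ if there is no such ordinal.
\end{proof}

Now fix $0<\alpha<\Theta$ and $x\in D(\alpha)$. A \emph{pair} $(f,g)$ consists of two embeddings of $\alpha$ into the same well order. We write
\[
f\preceq g,\quad f\prec g,\quad f\sim g\qquad\text{for}\qquad fx\leq gx,\quad fx<gx,\quad fx=gx.
\]
In contrast, $f\leq g$ refers to the pointwise order. The \emph{pattern} of a pair records, for all $\xi,\eta<\alpha$, whether $f(\xi)$ is below, equal to, or above $g(\eta)$. Since $D$ sends embeddings to embeddings, we can enlarge the codomain of a pair, or shrink it to the union of the two ranges, without affecting $\preceq$. Hence \emph{the truth of $f\preceq g$ depends only on the pattern of $(f,g)$}. The next fact goes back to Girard \cite{Girard}. We include a proof to show that it needs no assumption on $D$.

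\begin{lemma}\label{lem:monotone}
If $f\leq g$, then $f\preceq g$.
\end{lemma}

\begin{proof}
Let $\beta$ be the codomain, put $\theta:=\omega^{\beta+1}$, and define $i\colon\beta\to\theta$ by $i(\zeta):=\omega^{\zeta+1}$. The range of $i\circ f$ leaves gaps in $\theta$. The gap directly below $i(f(\xi))$ has order type $\omega^{f(\xi)+1}$, and the gap above the whole range has order type $\theta$. The same holds for $g$. By $f\leq g$, we can define an embedding $h\colon\theta\to\theta$ with $h\circ i\circ f=i\circ g$ gap by gap. As $D(h)$ embeds an ordinal into itself, it does not decrease any element. Thus $ifx\leq hifx=igx$.
\end{proof}

We write $f[\xi]:=\{f(\eta)\mid\eta<\xi\}$, and $f[\xi]<z$ means that all elements of $f[\xi]$ are below $z$. We may regard $\bar f(\xi)$ as the initial segment generated by $f[\xi]$. The map $\bar f$ is strictly increasing and continuous for the order topology. Put
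\[
[f<g]:=\{\xi\leq\alpha\mid\bar f(\xi)<\bar g(\xi)\},
\]
and define $[f=g]$ and $[f\neq g]$ in the same way. Then $\xi\in[f<g]$ holds if and only if there is an $a<\xi$ with $f[\xi]<g(a)$. So these sets depend only on the pattern, and $\eta+1\in[f<g]$ is equivalent to $f(\eta)<g(\eta)$. The pointwise minimum and maximum of a pair are embeddings, and $f\mapsto\bar f$ commutes with both operations.

\begin{definition}
A \emph{block} is a non-empty interval $[a,b)$ with $b\leq\alpha$. Its \emph{cuts} are the elements of $(a,b]$. A \emph{block system} is a set $P$ of pairwise disjoint blocks, and $\cut P\subseteq\alpha+1$ is the set of all their cuts. Sets of the form $\cut P$ are called \emph{tame}.

A pair $(f,g)$ is a \emph{$P$-move} if $f$ and $g$ agree outside the blocks of $P$ and
\[
f[b]<g(a)\quad\text{and}\quad g[b]<f(b)\qquad\text{for all }[a,b)\in P.
\]
Here and below, $f(\alpha)$ is understood to lie above everything.
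\end{definition}

All $P$-moves $(f,g)$ have the same pattern. They satisfy $f\leq g$ and $[f<g]=\cut P$. We call $P$ \emph{null} if $f\sim g$ holds for $P$-moves. By Lemma~\ref{lem:monotone}, we have $f\prec g$ otherwise.

For any $f$, we obtain a $P$-move $(f,f^P)$ as follows. For each $[a,b)\in P$, insert a new copy of $[a,b)$ into the codomain, directly below $f(b)$, and let $f^P$ send the block onto its copy. We also need moves that share one codomain. For $s\colon P\to\omega$, define embeddings of $\alpha$ into $(\alpha+1)\times(\omega+1)\times\alpha$ by
\[
e(\xi):=(\xi,\omega,\xi),\qquad
e_{P,s}(\xi):=\begin{cases}(b,s(I),\xi)&\text{if }\xi\in I=[a,b)\in P,\\ e(\xi)&\text{if $\xi$ lies in no block of $P$.}\end{cases}
\]
We write $e_P$ when $s$ is constant with value $0$.

\begin{lemma}\label{lem:standard}
Let $P$ and $Q$ be block systems.
\begin{enumerate}[label=(\alph*)]
\item If each block of $Q$ is contained in a block of $P$, then $e\leq e_Q\leq e_P$.
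\item If $Q\subseteq P$, then $(e_Q,e_P)$ is a $(P\setminus Q)$-move.
\item Split each $[a,b)\in P$ into a \emph{head} $[a,c)$ and a \emph{tail} $[c,b)$, where $a\leq c<b$. Let $P'$ consist of the non-empty heads and $P''$ of the tails. Then $(e_{P'},e_P)$ is a $P$-move and $(e_{P''},e_P)$ is a $P'$-move.
\item If $P$ is the disjoint union of systems $P_n$ for $n<\omega$, then $\bigcup_{n>k}P_n$ is null for some $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Claims (a) to (c) follow directly from the definitions. For (d), put $s_k(I):=\max(n-k,0)$ for $I\in P_n$. Then $(e_{P,s_{k+1}},e_{P,s_k})$ is a move of $\bigcup_{n>k}P_n$. If none of these systems were null, the ordinals $e_{P,s_k}x$ would form a descending sequence.
\end{proof}

Let $O\subseteq\alpha+1$ be open with $0\notin O$. Tame sets and sets of the form $[f\neq g]$ are examples. The maximal intervals in $O$, its \emph{components}, have the form $(p,q)$ with $p,q\notin O$ and $q\leq\alpha+1$.

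\begin{lemma}\label{lem:tame}
Let $O$ be a countable union of tame sets. For each component $(p,q)$ of $O$, the ordinal $q$ is a successor or has cofinality $\omega$. In particular, $O$ is tame.
\end{lemma}

\begin{proof}
Write $O=\bigcup_m\cut{P_m}$ and suppose that $q$ has uncountable cofinality. For $c\in(p,q)$, each $P_m$ has at most one block $[a,b)$ with $c\in(a,b]$, and $q\notin O$ implies $b<q$. So we can choose $p<c_0<c_1<\dots<q$ such that $c_{n+1}$ exceeds all these $b$ for $c=c_n$. The supremum of this sequence lies in $(p,q)$. Hence it is a cut of some block $[a,b)$ of some $P_m$. For large $n$, we get $c_n\in(a,b]$ and thus $b<c_{n+1}$, which is absurd. It follows that each component is the union of at most $\omega$ consecutive intervals of the form $(a,b]$.
\end{proof}

The last lemma of this section bounds any upward change by two moves.

\begin{lemma}\label{lem:fragment}
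Let $f\leq g$. There are block systems $S$ and $T$ with $\cut T\subseteq\cut S=[f\neq g]$, and an embedding $h$ into an enlarged codomain, such that
\[
f\leq h\leq f^S\qquad\text{and}\qquad h\leq g\leq h^T.
\]
Moreover, $[f\neq g]$ is tame for every pair $(f,g)$.
\end{lemma}

\begin{proof}
Consider a component $(p,q)$ of $[f\neq g]$. If $q=b+1$, we put $[p,b)$ into $S$. In this case, we have $b=\alpha$ or $f(b)=g(b)$, so that $g[b]<f(b)$.

If $q$ is a limit, then $\bar f(q)=\bar g(q)$. So we can choose $p=c_0<c_1<\dots<q$ with $g(c_n)<f(c_{n+1})$. The supremum of this sequence lies in $[f=g]$ and is therefore equal to $q$. We put the blocks $[c_{2n},c_{2n+2})$ into $S$ and the blocks $[c_{2n+1},c_{2n+2})$ into $T$.

Let $h:=\min(g,f^S)$. Only $g\leq h^T$ needs an argument. If $\xi$ lies in $[a,b)\in S$ but in no block of $T$, then $g(\xi)<f(b)$ and hence $g(\xi)<f^S(\xi)$. Outside the blocks of $S$, we have $g=f=f^S$. So $h$ agrees with $g$ outside the blocks of $T$. In particular, $h(b)=g(b)$ holds for $[a,b)\in T$. Thus $h^T$ places this block directly below $g(b)$, which is above its image under $g$.

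For the last claim, pass to the minimum and maximum of the pair.
\end{proof}

\section{Dictators}\label{sec:dictators}

From now on, all ultrafilters are countably complete, and they may be principal. We write $r_*U$ for the image of an ultrafilter $U$ under a function $r$ that is defined on a set in $U$. Ordinal-valued functions are well ordered modulo $U$. We also use the standard fact that $r_*U=U$ forces $r$ to be the identity on a set in $U$ (see \cite[Theorem~9.2]{CN}).

In addition to $x\in D(\alpha)$, we fix a family $\I$ of subsets of $\alpha+1$ that contains $\emptyset$ and is closed under subsets and countable unions. Its members are called \emph{small}, and we allow that all sets are small. A pair $(f,g)$ is \emph{small} if $[f\neq g]$ is. In the next section, the small pairs will be those that agree on all digits found so far.

\begin{definition}
Let $U$ be an ultrafilter on $\alpha+1$.
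\begin{enumerate}[label=(\roman*)]
\item A \emph{neighborhood} of $U$ is a block system $P$ with $\cut P\in U\cap\I$. It carries the ultrafilter $U_P:=\{Q\subseteq P\mid\cut Q\in U\}$.
\item A \emph{section} of $P$ is a function that chooses a cut of each block of $P$. We call $U$ \emph{primitive} if it has a neighborhood and every neighborhood $P$ has a section $r$ with $U=r_*U_P$. The last equation says that the range of $r$ lies in $U$.
\item We call $U$ a \emph{dictator} for $x$ if $fx<gx$ holds for every small pair with $[f<g]\in U$.
\end{enumerate}
We call $x$ \emph{rigid} if $fx=gx$ holds for every small pair.
\end{definition}

We will show that every element that is not rigid has a unique primitive dictator. For an ultrafilter $U$ with a neighborhood, put
\[
v(U):=\min\{e_Qx\mid Q\text{ is a block system with }\cut Q\in U\}.
\]
Call $U$ \emph{relevant} if $v(U)>ex$, i.e., if no $Q$ with $\cut Q\in U$ is null. The argument has the following steps:
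\begin{itemize}
\item We can pass to a primitive ultrafilter without decreasing $v$ (Lemma~\ref{lem:primitive}).
\item Only finitely many primitive ultrafilters are relevant (Lemma~\ref{lem:finite}).
\item A pair that outweighs a $P$-move yields an ultrafilter $U$ with $v(U)>e_Px$ (Lemma~\ref{lem:outweigh}).
\item A relevant primitive ultrafilter with maximal $v$ is a dictator (Proposition~\ref{prop:dictator}).
\item Dictators of elements that can overtake each other are isomorphic and comparable (Proposition~\ref{prop:compare}).
\end{itemize}

\begin{lemma}\label{lem:primitive}
If $U$ has a neighborhood, there is a primitive $U'$ with $v(U')\geq v(U)$.
\end{lemma}

\begin{proof}
Suppose that the neighborhood $P$ witnesses that $U$ is not primitive. Choose a section $r$ that is least modulo $U_P$ with the property
\[
\bigcup\{(a,r(I)]\mid I=[a,b)\in P\}\in U,
\]
and put $U':=r_*U_P$. Then $P$ is a neighborhood of $U'$.

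Let $F\in U$ be closed. For $U_P$-almost all $I=[a,b)$, the set $F\cap(a,r(I)]$ is non-empty and so has a maximum. These maxima give a section with the displayed property. By minimality, we get $r(I)\in F$ for almost all $I$, that is, $F\in U'$. Equivalently, every open set in $U'$ lies in $U$. This implies $v(U')\geq v(U)$.

We have $U'=\pi_*U$, where $\pi$ sends the cuts of each $I\in P$ to $r(I)$ and is the identity elsewhere. By the choice of $P$, the map $\pi$ is not injective on any set in $U$. It remains to see that such a step cannot be repeated forever. This is Solovay's argument for the well foundedness of the Rudin--Keisler order. Given successive maps $\pi_0,\pi_1,\dots$, put $\sigma_n:=\pi_{n-1}\circ\dots\circ\pi_0$, and let $l_n(\xi)$ be the least $\eta$ with $\sigma_n(\eta)=\sigma_n(\xi)$. We have $l_{n+1}\leq l_n$. By countable completeness, there is an $n$ such that $l_{n+1}=l_n$ holds on a set $B\in U$. Then $\pi_n$ is injective on the image of $B$ under $\sigma_n$. This image lies in $(\sigma_n)_*U$, a contradiction.
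\end{proof}

\begin{lemma}\label{lem:finite}
There are only finitely many relevant primitive ultrafilters.
\end{lemma}

\begin{proof}
Suppose that $U^0,U^1,\dots$ are distinct, relevant and primitive. By Lemma~\ref{lem:tame}, they have a common neighborhood $Q$. Write $U^n=(r_n)_*U^n_Q$ with sections $r_n$. After passing to a subsequence, the $U^n_Q$ are pairwise distinct or all equal.

In the first case, countable completeness yields pairwise disjoint $Q_n\in U^n_Q$. In the second case, the $r_n$ are distinct modulo the common ultrafilter. After passing to a further subsequence, we have $r_0(I)<r_1(I)<\dots$ for all $I$ from a set $R$ in this ultrafilter. We then put $Q_n:=\{[r_n(I),r_{n+1}(I))\mid I\in R\}$, so that $\cut{Q_n}\in U^{n+1}$.

In both cases, the $Q_n$ are disjoint parts of one block system, and none of them is null. This contradicts parts (a) and (d) of Lemma~\ref{lem:standard}.
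\end{proof}

The following construction will be used twice. Given an embedding $k$ of $\alpha$ and a block system $P$, insert two consecutive copies of each $[a,b)\in P$ directly above the initial segment $\bar k(b)$. Let $k_1$ and $k_2$ send the blocks to their first and second copies, respectively, and let them agree with $k$ elsewhere. Then $(k,k_1)$, $(k_1,k_2)$ and $(k,k_2)$ are $P$-moves. We call $k_1,k_2$ the \emph{low lifts} of $k$ along $P$.

\begin{lemma}\label{lem:outweigh}
Let $P$ be a block system, possibly empty. Suppose that there is a small pair $f\leq g$ that agrees on the blocks of $P$, and a $P$-move $(f,f')$ with $f'\prec g$. Then there is a primitive $U$ with $v(U)>e_Px$.
\end{lemma}

\begin{proof}
Consider any pair $k\leq l$ that agrees on the blocks of $P$, and a $P$-move $(k,k')$. For $\eta\in[a,b)\in P$, we have $l[b]<k'(\eta)<l(b)$. For all other $\eta$, we have $k'(\eta)=k(\eta)$. So the pattern of $(l,k')$ is determined by that of $(k,l)$. We call $(k,l)$ \emph{negligible} if $l\preceq k'$. This depends only on the pattern of $(k,l)$. For embeddings $k\leq l\leq m$ that agree on the blocks of $P$, we claim:
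\begin{enumerate}[label=(\arabic*)]
\item If $k\sim l$, then $(k,l)$ is negligible.
\item If $(k,m)$ is negligible, then so is $(k,l)$.
\item If $(k,l)$ and $(l,m)$ are negligible, then so is $(k,m)$.
\end{enumerate}
The first two claims follow from Lemma~\ref{lem:monotone}. For the third, note that $\bar k(b)=\bar l(b)$ holds for $[a,b)\in P$. So we can form the low lifts of $k$ and $l$ with the same copies. Then $(k_1,l_1)$ has the same pattern as $(k,l)$ and is thus negligible. We get $m\preceq l_1\preceq k_2$, as required.

Call a block system $S$ with $\cut S\subseteq[f\neq g]$ negligible if $S$-moves are. This makes sense because the blocks of $S$ are disjoint from those of $P$. By assumption, $(f,g)$ is not negligible. Lemma~\ref{lem:fragment} with (2) and (3) shows that some such $S$ is not negligible. Choose one for which the ordinal $e_Sx$ is minimal, and put
\[
Z:=\{R\subseteq S\mid R\text{ is not negligible}\}.
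\]
The negligible subsets of $S$ form a proper ideal, by (2), (3) and Lemma~\ref{lem:standard}(a,b). If $R\in Z$, then $R$ is not null by (1). Hence $e_{S\setminus R}\prec e_S$, and $S\setminus R$ is negligible by minimality. So $Z$ is an ultrafilter. By Lemma~\ref{lem:standard}(d), the system $S$ is not a countable union of negligible subsets. Thus $Z$ is countably complete.

Let $R\in Z$, and split its blocks into heads $R'$ and tails $R''$. We claim that $R''$ is not negligible. Give empty heads to the blocks in $S\setminus R$. By Lemma~\ref{lem:standard}(c), the pair $(e_{R'},e_S)$ is an $S$-move. So $e_{R'}\prec e_S$ holds, and $R'$ is negligible by minimality. Also, $(e_{R''},e_R)$ is an $R'$-move. If $R''$ were negligible, then (3) would make $R$ negligible. This proves the claim, which says that $e_P\prec e_{R''}$.

Let $U$ be the image of $Z$ under the map $[a,b)\mapsto b$. It has the neighborhood $S$. Given $Q$ with $\cut Q\in U$, we have $R:=\{[a,b)\in S\mid b\in\cut Q\}\in Z$. Each block of $R$ has a tail that is contained in a block of $Q$. For these tails, we get $e_P\prec e_{R''}\preceq e_Q$. Therefore $v(U)>e_Px$, and Lemma~\ref{lem:primitive} completes the proof.
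\end{proof}

\begin{proposition}\label{prop:dictator}
If $x$ is not rigid, then it has a primitive dictator.
\end{proposition}

\begin{proof}
Take a small pair with $f\not\sim g$. By passing to the minimum and maximum, we may assume $f\leq g$ and $f\prec g$. Lemma~\ref{lem:outweigh} with $P=\emptyset$ gives a relevant primitive ultrafilter. By Lemma~\ref{lem:finite}, we can choose such an ultrafilter $U$ with maximal $v(U)$.

Now let $(f,g)$ be any small pair with $[f<g]\in U$. Choose $P_0$ with $\cut{P_0}\in U$ and $e_{P_0}x=v(U)$, and choose a neighborhood $P_1$ of $U$. As $U$ is primitive, some $A\in U$ is contained in $\cut{P_0}\cap[f<g]$ and in the range of a section of $P_1$. For each $b\in A$, take $a<b$ so large that $f[b]<g(a)$ holds and $[a,b)$ is contained both in a block of $P_0$ and in a block of $P_1$. These intervals lie in distinct blocks of $P_1$, so they form a block system $P$. We have $\cut P\in U$ and $e_P\leq e_{P_0}$. Hence $e_Px=v(U)$, and $P$ is not null.

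Put $m:=\min(f,g)$, and let $m_1,m_2$ be its low lifts along $P$. The pair $m\leq f$ is small and agrees on the blocks of $P$. So Lemma~\ref{lem:outweigh} and the maximality of $v(U)$ imply $f\preceq m_1$. For $[a,b)\in P$, the element $g(a)$ lies outside $\bar m(b)$ and thus above both copies of the block. This gives $m_2\leq g$. Altogether, we have $f\preceq m_1\prec m_2\preceq g$.
\end{proof}

Next, we compare the dictators of different elements. For ultrafilters on $\alpha+1$, we write $U\trianglelefteq W$ if $W=\varphi_*U$ for an injective $\varphi$ that is defined on a set in $U$ and satisfies $\varphi(\xi)\geq\xi$. This relation is antisymmetric, by the standard fact quoted at the beginning of this section.

\begin{proposition}\label{prop:compare}
Let $x\leq y$ be elements of $D(\alpha)$ with primitive dictators $U$ and $W$, respectively. If $fy\leq gx$ holds for some small pair $(f,g)$, then $U\trianglelefteq W$. In particular, each element has at most one primitive dictator.
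\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:tame} and~\ref{lem:fragment}, there is a small tame set $O\in U\cap W$ that contains $[f\neq g]$. Each component $(p,q)$ of $O$ is the union of a weakly increasing $\omega$-sequence of intervals $(p,b]$. By countable completeness, we can pick one such interval in each component so that the blocks $[p,b)$ form a common neighborhood $Q$ of $U$ and $W$. Write $U=r_*U_Q$ and $W=s_*W_Q$ with sections $r$ and $s$. If $U_Q=W_Q$ holds and $r\leq s$ almost everywhere, then $s\circ r^{-1}$ witnesses $U\trianglelefteq W$.

Suppose that this is not the case. Then we can choose $c\in[p,b]$ for each block $[p,b)\in Q$ such that
\[
\bigcup(p,c]\in W\qquad\text{and}\qquad\bigcup(c,b]\in U.
\]
Indeed, if $U_Q\neq W_Q$, take $c=b$ on a set in $W_Q\setminus U_Q$ and $c=p$ elsewhere. If $U_Q=W_Q$ and $s<r$ almost everywhere, let $c$ be the value of $s$.

Put $m:=\max(f,g)$. As $p\notin O$, we have $\bar m(p)=\bar f(p)$. For each block of $Q$, insert a copy of $[p,c)$ directly above this initial segment, and a copy of $[c,b)$ directly below $m(b)$. Let $h$ send these intervals to their copies and agree with $m$ elsewhere. The right endpoint $b$ of a block of $Q$ lies in $O$, so it is not the left endpoint of another one. Thus $b$ lies in no block of $Q$. It follows that $h$ is an embedding. It also follows that, for $\xi\notin O$, the points outside the blocks of $Q$ are cofinal in $\xi$. For such $\xi$, we get $\bar h(\xi)=\bar m(\xi)=\bar f(\xi)=\bar g(\xi)$. So $(g,h)$ and $(h,f)$ are small pairs.

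By construction, $h[c]<f(p)$ holds, and $g[b]<h(c)$ holds whenever $c<b$. This gives $(p,c]\subseteq[h<f]$ and $(c,b]\subseteq[g<h]$. Since $U$ and $W$ are dictators, we obtain
\[
gx<hx\leq hy<fy,
\]
contrary to the assumption. For the last claim, take $x=y$ and $f=g$, and use antisymmetry.
\end{proof}

\begin{lemma}\label{lem:natural}
Let $h\colon\alpha\to\beta$ be an embedding, and call $B\subseteq\beta+1$ small if its preimage under $\bar h$ is small. Then $x$ is rigid if and only if $hx$ is. If $U$ is the primitive dictator for $x$, then $\bar h_*U$ is the primitive dictator for $hx$.
\end{lemma}

\begin{proof}
For a pair $(f,g)$ with domain $\beta$, the set $[f\circ h<g\circ h]$ is the preimage of $[f<g]$ under $\bar h$. So $(f,g)$ is small if and only if $(f\circ h,g\circ h)$ is, and $\bar h_*U$ is a dictator for $hx$. By two applications of Lemma~\ref{lem:amalgamation}, every pair with domain $\alpha$ has the form $(f\circ h,g\circ h)$ after its codomain is enlarged. This gives the claim about rigidity.

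If $P$ is a neighborhood of $U$, then the blocks $[\bar h(a),\bar h(b))$ for $[a,b)\in P$ form a neighborhood of $\bar h_*U$. Conversely, since $\bar h$ is increasing and continuous with $\bar h(0)=0$, the preimage of an interval $(a',b']$ is empty or of the form $(a,b]$. So any neighborhood $P'$ of $\bar h_*U$ pulls back to a neighborhood of $U$. The latter has a section whose range lies in $U$. The image of this range lies in $\bar h_*U$ and contains at most one cut of each block of $P'$. Hence $\bar h_*U$ is primitive.
\end{proof}

\section{The classification}\label{sec:classification}

We need one elementary embedding that accommodates all ultrafilters in question. It is provided by an iterated ultrapower in the sense of Gaifman and Kunen (cf.~\cite{Kunen}).

\begin{lemma}\label{lem:iteration}
There is an elementary embedding $j\colon V\to M$ such that each ultrafilter $Z$ on an ordinal below $\Theta$ has the form $\{A\mid a_Z\in j(A)\}$ for some ordinal $a_Z$. If there is no measurable cardinal below $\Theta$, the identity has this property.
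\end{lemma}

\begin{proof}
In the absence of measurable cardinals below $\Theta$, all these ultrafilters are principal. In general, enumerate them as $(Z_i)_{i<\lambda}$, with $Z_i$ on $\alpha_i$. Consider a subset of $\prod_{i<\lambda}\alpha_i$ that depends only on finitely many coordinates $i_1<\dots<i_n$. Call it large if membership holds for $Z_{i_1}$-almost all $\xi_{i_1}$, \dots, for $Z_{i_n}$-almost all $\xi_{i_n}$, with the quantifiers in this order. Countably many large sets have a common point: choose its coordinates by recursion on $i$, using countable completeness to keep each set large in the remaining coordinates.

Now form the ultrapower of $V$ with functions on the product that depend on finitely many coordinates. It satisfies \L o\'s's theorem, and it is well founded by the previous observation. Let $M$ be its transitive collapse, and let $a_{Z_i}$ be represented by the $i$-th projection.
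\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $j$ as in Lemma~\ref{lem:iteration}. We regard the sets $D(\alpha)$ for $\alpha<\Theta$ as disjoint. By recursion on $k<\omega$, we define natural and weakly increasing maps
\[
w_k\colon D(\alpha)\to\bigl(\on\times j(\alpha+1)\bigr)^k,
\]
where $w_{k+1}(x)$ extends $w_k(x)$ by one letter $(c(x),u(x))$. We start with the empty word.

Assume that $w_k$ is given. Write $x\approx y$ if $x$ and $y$ lie in the same $D(\alpha)$ and $w_k(x)=w_k(y)$. This relation is preserved by all embeddings. For $x\in D(\alpha)$, put
\[
\I_x:=\{A\subseteq\alpha+1\mid j(A)\text{ contains no digit of }w_k(x)\}.
\]
This family is closed under subsets and countable unions, and it depends only on the $\approx$-class of $x$. The notions of Section~\ref{sec:dictators} will refer to it, and elements of $D(0)$ count as rigid. By the naturality of $w_k$,
\begin{equation}\label{eq:small}
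(f,g)\text{ is small for $x$}\quad\Longleftrightarrow\quad fx\approx gx.
\end{equation}
Moreover, $\I_{hx}$ arises from $\I_x$ as in Lemma~\ref{lem:natural}. If $x$ is not rigid, let $U_x$ be its primitive dictator. We then have $U_{hx}=\bar h_*U_x$.

\emph{The next constant.} For arbitrary elements $x$ and $y$, write $x\sqsubseteq y$ if there are embeddings $f,g$ with $fx\approx gy$ and $fx\leq gy$. This relation is reflexive, and it is transitive by Lemma~\ref{lem:amalgamation}. Let $\equiv$ be the associated equivalence relation. Note that $x\equiv hx$ holds for all $h$.

The strict part of $\sqsubseteq$ is well founded. Indeed, for a strictly descending sequence $(x_n)$, choose embeddings with $f_nx_n\approx g_nx_0$. By Lemma~\ref{lem:amalgamation}, we may assume that all $g_n$ coincide. Then the $f_nx_n$ lie in one $\approx$-class. As $x_n\sqsubseteq x_{n+1}$ fails, we get $f_{n+1}x_{n+1}<f_nx_n$ for all $n$, which is impossible.

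Let $c(x)$ be the rank of $x$ in the strict part of $\sqsubseteq$. It depends only on the $\equiv$-class of $x$, so that $c(hx)=c(x)$. If $x\approx y$ and $x\leq y$, then $c(x)<c(y)$ or $x\equiv y$. In the second case, we claim:
\begin{equation}\label{eq:alternative}
\text{either $x=y$ is rigid, or neither $x$ nor $y$ is rigid and $U_x\trianglelefteq U_y$.}
\end{equation}
To see this, use $y\sqsubseteq x$ to find $f,g$ with $fy\approx gx$ and $fy\leq gx$. We have $fx\approx fy\approx gx$, so $(f,g)$ is small by \eqref{eq:small}. If $x$ is rigid, we get $fy\leq fx$. If $y$ is rigid, we get $gy\leq gx$. Either inequality gives $x=y$. If neither element is rigid, Proposition~\ref{prop:compare} applies.

\emph{The next digit.} By \eqref{eq:alternative} and Lemma~\ref{lem:natural}, the elements of an $\equiv$-class are all rigid or all non-rigid. For rigid $x$, put $u(x):=0$. In each other class, fix an element $x_0$ and put $Z:=U_{x_0}$. For $x\in D(\alpha)$ in this class, choose $f,g$ with $fx\approx gx_0$. By \eqref{eq:alternative}, the ultrafilters $\bar f_*U_x$ and $\bar g_*Z$ are comparable under $\trianglelefteq$. Hence there is an injection $r_x$ from a set in $Z$ into $\alpha+1$ with $(r_x)_*Z=U_x$. It is unique modulo $Z$, since the composite of one such injection with the inverse of another maps $Z$ to itself. We put
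\[
u(x):=j(r_x)(a_Z)\in j(\alpha+1).
\]
Then $U_x=\{A\mid u(x)\in j(A)\}$.

Uniqueness gives $r_{hx}=\bar h\circ r_x$ modulo $Z$, and thus $u(hx)=j(\bar h)(u(x))$. For rigid $x$, this equation holds because of $\bar h(0)=0$. So $w_{k+1}$ is natural. If $\varphi$ witnesses $U_x\trianglelefteq U_y$ in \eqref{eq:alternative}, then uniqueness gives $r_y=\varphi\circ r_x\geq r_x$ modulo $Z$, and thus $u(x)\leq u(y)$. So $w_{k+1}$ is weakly increasing. This completes the recursion.

\emph{Each element is rigid at some stage.} Suppose that $x\in D(\alpha)$ is a counterexample. Let $U^k$ be its primitive dictator at stage $k$, and let $P_k$ be a neighborhood of $U^k$ in the sense of that stage. A set that is small at stage $k+1$ is small at stage $k$ and does not lie in $U^k$. So the pair $(e_{P_{k+1}},e_{P_k})$ is small at stage $k$, and
\[
[e_{P_{k+1}}<e_{P_k}]\supseteq\cut{P_k}\setminus\cut{P_{k+1}}\in U^k.
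\]
This yields $e_{P_{k+1}}x<e_{P_k}x$ for all $k$, a contradiction.

\emph{The embedding.} Put $w(x):=w_{k+1}(x)$ for the first stage $k$ at which $x$ is rigid. By Lemma~\ref{lem:natural}, this is natural. Let $\delta$ be a strict bound on the set of all constants that occur. Given $x<y$ in $D(\alpha)$, consider the first stage $k$ at which one of them is rigid. If $x\not\approx y$ at this stage, then $w_k(x)<w_k(y)$. If $x\approx y$, then \eqref{eq:alternative} excludes $x\equiv y$, so that $c(x)<c(y)$. In both cases, $w_{k+1}(x)<w_{k+1}(y)$. These words are initial segments of $w(x)$ and $w(y)$, and hence $w(x)<w(y)$.
\end{proof}

For a single element, the result can be stated without elementary embeddings. It extends Girard's normal form theorem to arbitrary functors.

\begin{corollary}[$\zfc$]\label{cor:normalform}
Let $D$ be a functor from $\on_\Theta$ or $\on$ into $\on$, and let $x\in D(\alpha)$. There are countably complete ultrafilters $U_0,\dots,U_{n-1}$ on $\alpha+1$ such that all pairs $(f,g)$ satisfy
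\[
fx<gx\quad\Longleftrightarrow\quad\text{there is an $i<n$ with $[f<g]\in U_i$ and $[f=g]\in U_l$ for all $l<i$.}
\]
In particular, $fx=gx$ holds if and only if $[f=g]$ lies in every $U_i$.
\end{corollary}

\begin{proof}
Put $U_i:=\{A\mid u_i\in j(A)\}$, where $u_i$ is the $i$-th digit of $w(x)$. If $D$ is defined on $\on$, restrict it to any uncountable regular $\Theta>\alpha$. This suffices because every pattern is realized below $\Theta$.
\end{proof}

\begin{remark}
The orders $N_{\delta,j}(\alpha)$ are in general ill founded, and the theorem does not provide a test for the well foundedness of their subfunctors. Already for dilators, the corresponding problem is $\Pi^1_2$-complete.
\end{remark}

\section{Functors that preserve pullbacks}\label{sec:pullbacks}

For $A\subseteq\alpha$, let $D[A]\subseteq D(\alpha)$ be the range of $D(f)$, where $f$ is the increasing enumeration of $A$. Preservation of pullbacks means that $D[A]\cap D[B]=D[A\cap B]$ always holds. Preservation of direct limits means that every element lies in $D[A]$ for some finite $A$.

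\begin{lemma}\label{lem:supports}
Let $D$ preserve pullbacks and let $x\in D(\alpha)$. There are finitely many countably complete ultrafilters on $\alpha$ such that $x\in D[A]$ holds if and only if $A$ lies in all of them.
\end{lemma}

\begin{proof}
Define $f,g\colon\alpha\to\alpha\times2$ by $f(\xi):=(\xi,0)$, and by $g(\xi):=(\xi,0)$ for $\xi\in A$ and $g(\xi):=(\xi,1)$ otherwise. If $x\in D[A]$, then $fx=gx$. Conversely, $fx=gx$ implies $fx\in D[A\times\{0\}]$ because $D$ preserves pullbacks. As $D(f)$ is injective, this gives $x\in D[A]$.

We have $[f\neq g]=\{\xi+1\mid\xi\in\alpha\setminus A\}$. So it suffices to take those ultrafilters from Corollary~\ref{cor:normalform} that contain the set of successors, and to form their images under $\xi+1\mapsto\xi$.
\end{proof}

Let $\Lambda$ be an uncountable regular cardinal or the class of all ordinals, and let $\alpha<\Lambda$. A \emph{run} of $D$ on $[\alpha,\Lambda)$ is a sequence of elements $z_\gamma\in D(\gamma)$ with $\iota_\beta^\gamma z_\beta<z_\gamma$ for $\alpha\leq\beta<\gamma<\Lambda$. If the inverse Goodstein sequence does not terminate below $\Lambda$, it is a run. Conversely, any run satisfies $A^{D,\alpha}_\gamma\leq z_\gamma$ by induction. So \emph{the sequence terminates below $\Lambda$ if and only if there is no run on $[\alpha,\Lambda)$}.

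The next lemma adapts the argument via Fodor's lemma in \cite[Section~2]{Uftring}, where it is credited to Freund. The point is that only cofinality $\omega$ matters.

\begin{lemma}\label{lem:norun}
Assume that $D(\gamma)<\Lambda$ holds for all $\gamma<\Lambda$, and that $D(\gamma)=\bigcup_{\beta<\gamma}D[\beta]$ holds for all $\gamma<\Lambda$ of cofinality $\omega$. Then $D$ has no run on $[\alpha,\Lambda)$.
\end{lemma}

\begin{proof}
Suppose that $(z_\gamma)$ is a run. For $\alpha\leq\beta<\Lambda$, let $S_\beta$ consist of all $\gamma\in[\beta,\Lambda)$ with $z_\gamma\in D[\beta]$. Sending $\gamma$ to the preimage of $z_\gamma$ under $D(\iota_\beta^\gamma)$ defines a strictly increasing map from $S_\beta$ into $D(\beta)$. So $S_\beta$ is bounded in $\Lambda$. Choose $\alpha=\beta_0<\beta_1<\dots<\Lambda$ with $S_{\beta_n}\subseteq\beta_{n+1}$. By assumption, $\gamma:=\sup_n\beta_n$ lies in some $S_{\beta_n}$, which is absurd.
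\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:termination}]
A countably complete ultrafilter on an ordinal of cofinality $\omega$ contains a proper initial segment. By Lemma~\ref{lem:supports}, the assumptions of Lemma~\ref{lem:norun} are thus satisfied when $\Lambda$ is the class of all ordinals.
\end{proof}

For part (c) of Theorem~\ref{thm:measurable}, we recall the description of $\dil$ by traces (see \cite{Girard} or \cite[Section~2]{Freund}). For a dilator $E$, each element of $E(\alpha)$ can be written uniquely as $E(f)(\tau)$, where $f\colon n\to\alpha$ has finite domain and $\tau\in E(n)$ lies in no $E[A]$ with $A\subsetneq n$. The pair $(n,\tau)$ is its constructor, and the set of constructors is the \emph{trace} of $E$. Each subset $A$ of the trace determines a subdilator $E_A$, and each morphism into $E$ is an isomorphism onto some $E_A$. Pullbacks correspond to intersections of such subsets. A directed cocone with vertex $E$ is a direct limit if and only if its subsets cover the trace.

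\begin{proof}[Proof of Theorem~\ref{thm:measurable}]
``(a) $\Rightarrow$ (b)'': All ultrafilters in Lemma~\ref{lem:supports} are principal. So each element lies in $D[A]$ for a finite $A$.

``(b) $\Rightarrow$ (d)'': Put $\mu:=|\alpha|+|D(\omega)|+\aleph_0$. As $D$ is a dilator, we have $|D(\gamma)|\leq\mu$ for all $\gamma<\mu^+$. Now apply Lemma~\ref{lem:norun} with $\Lambda=\mu^+$.

``(d) $\Rightarrow$ (a)'': Suppose that $\kappa$ is measurable, and let $j$ be an ultrapower embedding with critical point $\kappa$. As a functor, $j$ preserves pullbacks and inclusions, and $j(\omega)=\omega$. We get $A^{j,\kappa}_{\kappa+\gamma}=\gamma$ up to the point of termination. At that point, $\gamma=j(\kappa+\gamma)\geq j(\kappa)\geq\kappa^+$. This contradicts (d).

``(b) $\Rightarrow$ (c)'': Let $F\colon\dil\to\on$ preserve pullbacks, and let $x\in F(E)$. It suffices to show that $x$ comes from $F(E_A)$ for a finite $A$. Identify the trace of $E$ with an ordinal $\lambda$. For a well order $X$, consider the dilator $E\times X$ with values $E(\alpha)\times X$. Its trace is $\lambda\times X$. So $X\mapsto F(E\times X)$ preserves pullbacks and is a dilator by (b).

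Let $d\colon E\Rightarrow E\times\lambda$ pair each element with its constructor. By the above, $F(d)(x)$ comes from $F(E\times A)$ for a finite $A\subseteq\lambda$. The pullback of $E\times A$ along $d$ is $E_A$. Since $F$ preserves this pullback, $x$ comes from $F(E_A)$.

``(c) $\Rightarrow$ (b)'': If $D$ preserves pullbacks, then so does $E\mapsto D(E(0))$. Apply (c) to the constant dilator with value $\alpha$, which is the direct limit of its finite constant subdilators.
\end{proof}

\begin{remark}
On the countable ordinals, Lemma~\ref{lem:supports} gives finite supports without any assumption on large cardinals. So every functor $\on_{\omega_1}\to\on_{\omega_1}$ that preserves pullbacks is determined by its restriction to the finite ordinals. In particular, it is coded by a real. The coded dilators of reverse mathematics, to which the results of \cite{Uftring} apply, therefore exhaust all such functors.
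\end{remark}

\section{A converse to the termination theorem}\label{sec:converse}

The completion functor shows that termination can fail for a countable functor. We now prove that a digit which is a limit cut always causes such a failure, and that a countable functor without such digits embeds into a dilator.

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
``(a) $\Rightarrow$ (b)'': Let $D$ embed into the countable dilator $E$. A run of $D\circ L$ on $[0,\omega_1)$ would give a run of the countable dilator $E\circ L$. This is excluded by Lemma~\ref{lem:norun}.

``(b) $\Rightarrow$ (a)'': Apply Theorem~\ref{thm:main} with $\Theta=\omega_1$, so that $j$ is the identity. We first show that no digit is a limit ordinal. Suppose that $x\in D(\alpha)$ and that the limit $\lambda\leq\alpha$ is a digit of $w(x)$. Choose $\lambda_0<\lambda_1<\dots$ cofinal in $\lambda$, such that all digits of $w(x)$ below $\lambda$ are at most $\lambda_0$. Consider the countable dilator
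\[
L(X):=\lambda_0+\bigl((1+X)\times\omega\times\lambda\bigr)+(\alpha\setminus\lambda).
\]
For countable $\gamma$, pick an increasing cofinal sequence $(t_n)$ in $(1+\gamma)\times\omega$. Define $f_\gamma\colon\alpha\to L(\gamma)$ by $f_\gamma(\xi):=(t_n,\xi)$ for $\lambda_n\leq\xi<\lambda_{n+1}$, and as the identity onto the two outer summands elsewhere.

Let $\beta<\gamma$ and $g:=L(\iota_\beta^\gamma)\circ f_\beta$. The maps $\bar g$ and $\bar f_\gamma$ agree on all $\xi\leq\lambda_0$ and all $\xi>\lambda$. So they agree on all digits of $w(x)$ other than $\lambda$, while $\bar g(\lambda)<\bar f_\gamma(\lambda)$. This gives $w(gx)<w(f_\gamma x)$. Hence the elements $z_\gamma:=f_\gamma x$ form a run of $D\circ L$ on $[0,\omega_1)$, contrary to (b).

So each digit is $0$ or a successor. We have $\bar f(\xi+1)=f(\xi)+1$, which allows us to identify the digit $\xi+1$ with the point $\xi$. Then $w$ becomes a natural embedding of $D$ into the functor on linear orders given by
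\[
N(X):=\bigl(\delta\times(1+X)\bigr)^{<\omega}.
\]
Say that two words have the same \emph{shape} if one arises from the other by an order preserving replacement of the finitely many points that occur in it. Let $E(X)\subseteq N(X)$ consist of the words that have the shape of some $w(x)$. This is a subfunctor of $N$ that contains the range of $w$. A word in $E(X)$ comes from $E(A)$ for $A\subseteq X$ if and only if all of its points lie in $A$. So $E$ preserves pullbacks and direct limits. Similar elements have words of the same shape, so $E$ is countable.

It remains to show that $E(X)$ is well founded for each well order $X$. Consider a descending sequence $(\tau_n)$ in $E(X)$. We may assume that $X$ is countable. Let $\tau_n$ have the shape of $w(x_n)$ with $x_n\in D(\alpha_n)$, and put
\[
\mu:=\sup_n\alpha_n,\qquad Y:=(X+\{\top\})\times(\mu+1).
\]
Suppose that $\tau_n$ arises from $w(x_n)$ by replacing the points $\xi_0<\dots<\xi_{m-1}$ with $u_0<\dots<u_{m-1}$. Put $\xi_m:=\alpha_n$ and $u_m:=\top$. Define an embedding $f_n\colon\alpha_n\to Y$ by $f_n(\xi_i):=(u_i,\mu)$ for $i<m$, and by $f_n(\eta):=(u_i,\eta)$ for all other $\eta$, where $i$ is least with $\eta<\xi_i$. Then $w(f_nx_n)$ is the image of $\tau_n$ under the substitution $u\mapsto(u,\mu)$, which is an embedding and does not depend on $n$. So $(f_nx_n)$ is a descending sequence in $D(Y)$, which is impossible.
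\end{proof}

\end{document}
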